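# Small-time global controllability of the Cahn–Hilliard equation by one localized scalar control

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Cahn–Hilliard equation on the torus is globally approximately controllable, in arbitrarily short time, by a single scalar control whose fixed profile is supported in an arbitrarily small ball. This solves an open problem of Hernández-Santamaría, Majumdar and de Teresa, who used $2d+1$ controls acting on the whole torus. For $d\le3$ we also prove small-time global null controllability with a control that is supported, at all times, in any given set of positive measure.

## 1. Introduction

Let $\mathbb T=\mathbb R^d/2\pi\mathbb Z^d$ and $\gamma\in\mathbb R$. We study

$$\partial_tu=\Delta\mu(u)+f,\qquad \mu(u)=-\Delta u+u^3-\gamma u,\qquad u(0)=u_0. \tag{1}$$

Solutions are the unique global energy solutions recalled in Section 2.

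### Known results

The strongest global results we know are due to Hernández-Santamaría, Majumdar and de Teresa [HMT], for $\gamma=1$.

* Equation (1) is small-time globally approximately controllable in $H^k$, $k>d/2$, by forces with values in $\operatorname{span}\{1,\cos x_i,\sin x_i: i\le d\}$ [HMT, Theorem 1.2].
* For $d\le3$ it is small-time globally null controllable [HMT, Theorems 1.3 and 1.4]. Only the last, small-data stage of that control is localized. The global stage uses the Fourier modes above, on the whole torus.

In [HMT, §6.1] they ask whether finitely many *spatially localized* profiles suffice for global approximate controllability.

Other results with localized controls are local in the data [G, BDMM], or assume a nonlinearity of at most linear growth [DR, DG], which excludes (1). The recent extension of [HMT] to Cahn–Hilliard–Navier–Stokes [HMW] again forces Fourier modes. For the one-dimensional porous medium equation, the global null controllability theorem of [CDDM] also uses a control acting on the whole domain.

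### New results

Call an integer $k\ge1$ *admissible* if $k=1$ or $d\le7$. For a closed ball $K\subset\mathbb T$ of any positive radius, let $\mathcal D_K$ be the Fréchet space of smooth functions supported in $K$.

**Theorem 1.** *For every $\zeta$ in a residual (hence dense) subset of $\mathcal D_K$, the following holds. Let $k$ be admissible, $T,\varepsilon>0$, $u_0\in H^{-1}$ and $u_1\in H^k$. Then there is $p\in C_c^\infty(0,T)$ such that the solution of (1) with $f=p(t)\zeta(x)$ satisfies*
$$\|u(T)-u_1\|_{H^k}<\varepsilon .$$
*If $d\le7$, this solution is smooth for $t>0$.*

This answers the question of [HMT] with the least possible number of controls. Some condition on $\zeta$ is necessary: profiles of mean zero preserve the mass, and even profiles preserve evenness. To approach zero, only the first obstruction matters.

**Theorem 2.** *Let $\zeta\in H^{-1}$ have nonzero mean and let $k$ be admissible. For all $T,\varepsilon>0$ and $m\in\mathbb R$ there is one control $p\in L^\infty(0,T)$ such that, for every $u_0\in H^{-1}$ of mean $m$, the solution with $f=p\zeta$ satisfies $\|u(T)\|_{H^k}<\varepsilon$.*

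This removes the non-localized stage from both null controllability theorems of [HMT].

**Corollary 3.** *Let $\gamma=1$, $T>0$ and $u_0\in H^{-1}$.*

*(a) If $d\le3$ and $\omega\subset\mathbb T$ has positive measure, there is $f\in L^\infty((0,T)\times\mathbb T)$, vanishing outside $\omega$, such that $u(T)=0$.*

*(b) Let $d\le2$ and let $s\in(0,1)$ be the exponent of [HMT, Theorem 1.4]. If $\omega$ is closed and has positive $(d-s)$-dimensional Hausdorff content, the same holds with $f\in L^\infty(0,T;H^{-2})$ supported in $\omega$.*

For $d\ge8$ we obtain approximation only in $H^1$, whereas [HMT] obtain higher norms with their non-localized controls. We give no bound on the cost.

### Idea of the proof

The Agrachev–Sarychev method [AS], in the form used in [N, GHM, HMT], generates directions $\Delta(\varphi^3)$. These never leave the support of the control. To get beyond it, we force with period $2\tau\ll1$, so that $u$ has size $\tau^{-1/2}$. The solution then follows an antiperiodic solution of the porous medium equation, which penetrates to a depth set by the amplitude. Diffusion is very fast in the penetrated region.

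The key fact (Proposition 8) is that slowly switching the amplitude off leaves a residue $o(1)$, although the solution was of size $\tau^{-1/2}$. The mechanism resembles demagnetization by an alternating field, and these trajectories from $0$ back to $0$ are used in the spirit of Coron's return method [C]. Pulses of decreasing depth then write the target, one sphere at a time.

## 2. Preliminaries

Write $\bar u$ for the mean of $u$ and $\|\cdot\|_p$ for the $L^p$ norm. Let $H=H^{-1}(\mathbb T)$, with $\|u\|_{-1}^2=\|\nabla\Delta^{-1}(u-\bar u)\|_2^2+\bar u^2$. Put
$$V=H^1\cap L^4,\qquad X_T=L^2(0,T;H^1)\cap L^4((0,T)\times\mathbb T).$$
We have $\xi^3-\eta^3=b(\xi,\eta)(\xi-\eta)$, where
$$b(\xi,\eta)=\xi^2+\xi\eta+\eta^2\ge\max\{\tfrac34\eta^2,\tfrac14(\xi-\eta)^2\}. \tag{2}$$
Interpolating $L^2$ between $H^1$ and $H$ gives, for $w=u_1-u_2$,
$$\langle\mu(u_1)-\mu(u_2),w\rangle\ge\tfrac12\|\nabla w\|_2^2+\int b(u_1,u_2)w^2-C\|w\|_{-1}^2. \tag{3}$$

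For $u_0\in H$, $G\in X_T$ and $h\in L^2(0,T;H)$, consider
$$\partial_t(u-G)=\Delta(\mu(u)+h),\qquad (u-G)(0)=u_0. \tag{4}$$
This contains (1) for $f\in L^2(0,T;H^{-3})$: take $G=\int_0^t\bar f$ and $h=\Delta^{-1}(f-\bar f)$.

**Lemma 4.** *Problem (4) has a unique solution $u\in X_T$ with $u-G\in C([0,T];H)$. In this last space, $u-G$ depends continuously on $(u_0,G,h)$. The difference $w$ of two solutions of (1) with equal means at all times satisfies*
$$\|w(t)\|_{-1}\le e^{Ct}\Big(\|w(0)\|_{-1}+\int_0^t\|f_1-f_2\|_{-1}\Big),\qquad C=C(\gamma,d). \tag{5}$$

*Proof.* Absorb $\bar u_0$ into $G$, so that $u-G$ has mean zero. By (3), the standard monotonicity method [L, Ch. 2] applies, with the mean-zero part of $H$ as pivot space. It gives existence, uniqueness, the chain rule for $\|\cdot\|_{-1}^2$, and a bound in $X_T$ for bounded data. For $e=(u_1-G_1)-(u_2-G_2)$,
$$\tfrac12\tfrac d{dt}\|e\|_{-1}^2\le C\|e\|_{-1}^2+C\|G_1-G_2\|_{-1}^2+\langle\mu(u_1)-\mu(u_2),G_1-G_2\rangle-\langle h_1-h_2,e\rangle .$$
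Gronwall's lemma gives continuity. Testing the difference of two copies of (1) with $(-\Delta)^{-1}w$ gives (5). ∎

Let $S_t$ be the flow of (1) with $f=0$. At fixed mean it is the gradient flow in $H$, in the sense of [B], of the semiconvex functional $\mathcal E(u)=\int\frac12|\nabla u|^2+\frac14(u^2-\gamma)^2$.

**Lemma 5.** *For $t>0$ and admissible $k$, the map $S_t:H\to H^k$ is continuous. If $d\le7$ and $f$ is smooth and vanishes near $t=0$, then solutions of (1) are smooth for $t>0$.*

*Proof.* Let $f$ be smooth and zero on $[0,2t_1]$, and let $u_0$ range over a bounded subset of $H$. The $X_T$ bound gives a time before $t_1/2$ at which $\mathcal E(u)\le C$. Hence $\int_{t_1/2}^{2t_1}\|u_t\|_{-1}^2\le C$. By (5), $w=u(\cdot+\delta)-u$ satisfies $\|w(t_1)\|_{-1}\le C\delta$ for small $\delta>0$.

Test the equation for $w$ with $(-\Delta)^{-1}(w-\bar w)$. Use (3), $|\bar w|\le C\delta$, $|\bar w\int bw|\le\int bw^2+\bar w^2\int b$ and $\iint b\le C$. This gives $\|w\|_{-1}\le C\delta$ on $[t_1,T]$, so $\|\nabla\mu(u)\|_2\le C$ there. Then $\langle\mu(u),u-\bar u\rangle\le C$, so $u$ is bounded in $V$ and $\mu(u)$ is bounded in $H^1$. Now (3) and Lemma 4 show that $S_t:H\to H^1$ is continuous.

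Let $d\le7$. Then $-\Delta u+u^3$ is bounded in $H^1\subset L^{14/5}$. Testing with truncations of $|u|^{22/5}u$ bounds $u(t)$ in $L^q$ with $q=42/5>d$. We use Duhamel's formula and
$$\|\nabla^je^{-t\Delta^2}\|_{L^{q_1}\to L^{q_2}}\le Ct^{-\frac j4-\frac d4(\frac1{q_1}-\frac1{q_2})}.$$
With $j=2$, a bound in $L^q$ gives, slightly later, a bound in $L^{\tilde q}$ for each $\tilde q\in[q,\infty]$ with $1/\tilde q>1/q-2(1/d-1/q)$. Finitely many steps reach $L^\infty$. With $j=3$, each further step gains one derivative. So $u$ is bounded in every $C^k$ on $[2t_1,T]$. Continuity into $H^k$ follows by interpolation. ∎

## 3. Antiperiodic solutions

In Sections 3 and 4, fix $\zeta\in H$ with $\langle\zeta,1\rangle=1$. The operator
$$L\phi=-\Delta\phi+\langle\zeta,\phi\rangle\zeta$$
is a positive symmetric isomorphism $H^1\to H$. So $|u|_L^2=\langle u,L^{-1}u\rangle$ defines an equivalent norm on $H$. Note that
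$$-\Delta L^{-1}u=u-\langle u,1\rangle\zeta. \tag{6}$$

Let $g(s)=\cos\pi s$ and $\Sigma=(0,1)\times\mathbb T$. For $a\ge0$, consider
$$\partial_sL^{-1}U+U^3+Q=a\,g(s),\qquad Q(s)=\int_{\mathbb T}U(s),\qquad U(s+1)=-U(s). \tag{7}$$
By (6), this is a porous medium equation with force $Q'\zeta$. Antiperiodic problems for odd monotone operators go back to Okochi [O].

**Lemma 6.** *Problem (7) has a unique solution $U_a\in C(\mathbb R;H)\cap L^4_{\rm loc}(\mathbb R\times\mathbb T)$, and $|U_a(s)|_L\le C\sqrt a$. Moreover:*

*(i) $a\mapsto U_a$ is continuous into $L^4(\Sigma)$.*

*(ii) The active set $K_a=\{x:\int_0^1|U_a(s,x)|\,ds>0\}$ satisfies $|\mathbb T\setminus K_a|\le C/a$.*

*(iii) Let $\alpha\ge0$ be smooth on $[0,T]$. Then $W(t)=|U_{\alpha(t)}|U_{\alpha(t)}\in L^2(\Sigma)$ and $Q(t)=\int_{\mathbb T}U_{\alpha(t)}\in L^2(0,1)$ are Lipschitz in $t$, and for a.e. $t$*
$$\tfrac34\|\dot W\|_2^2+\|\dot Q\|_2^2=\alpha'(t)\,(g,\dot Q)_{L^2(0,1)}. \tag{8}$$

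*Proof.* The Cauchy problem for the differential equation in (7) is monotone, with pivot space $(H,|\cdot|_L)$. Its solutions satisfy $\frac d{ds}|U|_L^2+2\|U\|_4^4\le a^2/2$, so a ball of radius $C\sqrt a$ is invariant. The map $U(0)\mapsto-U(1)$ is nonexpansive on this ball. It has a fixed point by the Browder–Göhde–Kirk theorem.

Test the difference of two equations with $U_a-U_{a'}$. The boundary terms cancel by antiperiodicity, and
$$\int_\Sigma(U_a^3-U_{a'}^3)(U_a-U_{a'})+\|Q_a-Q_{a'}\|_2^2=(a-a')(g,Q_a-Q_{a'}). \tag{9}$$
Hence both sides are at most $(a-a')^2$. With (2), this gives uniqueness and (i).

For (ii), multiply (7) by $g$ and integrate in $s$:
$$\frac a2=\int_0^1\big(gU_a^3+gQ_a-g'L^{-1}U_a\big)\,ds.$$
The first term vanishes off $K_a$. The others have $L^2(\mathbb T)$ norm at most $C\sqrt a$. This proves (ii).

For (iii), write
$$(\xi^3-\eta^3)(\xi-\eta)=\kappa(\xi,\eta)\,(|\xi|\xi-|\eta|\eta)^2,\qquad\kappa(\xi,\xi)=\tfrac34. \tag{10}$$
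The function $\kappa$ is homogeneous of degree zero and continuous away from the origin, hence bounded. The Cauchy–Schwarz inequality for $\int_\eta^\xi2|r|\,dr$ gives $\kappa\ge\frac34$. So (9) shows that $W$ and $Q$ are Lipschitz.

For a.e. $t$ they are differentiable in $L^2$, and $\dot W(t)=0$ a.e. on $\{W(t)=0\}$. At such a $t$, take the amplitudes $\alpha(t+\delta)$ and $\alpha(t)$ in (9), divide by $\delta^2$, and let $\delta\to0$. The squared difference quotients of $W$ converge to $\dot W^2$ in $L^1$. The bounded factor $\kappa$ tends to $\frac34$ in measure on $\{W(t)\ne0\}$. This gives (8). ∎

The next lemma says that a small, nearly antiperiodic oscillation cannot enter a region without forcing. It uses the local energy method (see [ADS]) and De Giorgi's iteration. We also use the following standard fact [Gi, Lemma 6.1].

**Absorption.** If $\phi\ge0$ is bounded and $\phi(r)\le\frac12\phi(r')+A(r'-r)^{-N}$ whenever $r_1\le r<r'\le r_2$, then $\phi(r_1)\le C_NA(r_2-r_1)^{-N}$.

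**Lemma 7.** *Let $B_R$ be a ball of radius $R\le1$ and let $\Lambda\ge1$. There are $\varepsilon_0,C>0$, depending only on $d,\gamma,R,\Lambda$, with the following property. Let $0\le\tau\le1$ and $s_*\ge1$. Let $F\in C((-\infty,s_*];L^2(B_R))$ be a spatial gradient, and put $Y=-\operatorname{div}F$. Assume that $Y\in L^4$ and $\tau^{1/2}\nabla Y\in L^2$ on bounded time intervals, that*
$$\partial_sF=-\nabla M,\qquad M=Y^3-\tau(\Delta Y+\gamma Y),$$
*and that for all $s\le s_*$*
$$\|F(s)\|_2\le\Lambda,\qquad\|F(s)+F(s-1)\|_2\le\Lambda\tau^{1/2},\qquad\int_{s-1}^s\!\int_{B_R}Y^4\le\varepsilon_0 .$$

*(i) If $\tau=0$, then $Y=0$ on $B_{R/2}$.*

*(ii) If $F=0$ for $s\le0$, then $\int_0^{s_*}\!\int_{B_{R/16}}(Y^4+\tau|\nabla Y|^2)\le Cs_*\tau^2$.*

*Proof.* Assume $\varepsilon_0\le1$ and put
$$\mathcal J_r(s)=\int_{B_r}(Y^4+\tau|\nabla Y|^2),\qquad A_r(s)=\int_{s-1}^s\!\int_{B_r}Y^4,\qquad A_r^*=\sup_{s\le s_*}A_r(s).$$

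*A local energy inequality.* Let $R/16\le r<r'\le R$ and $\ell=(r'-r)/3$. Take a cutoff $\chi\in C_c^\infty(B_{r+\ell})$ equal to $1$ on $B_r$, with $0\le\chi\le1$ and $|\nabla^j\chi|\le C\ell^{-j}$ for $j\le2$. Mollification in time justifies
$$\tfrac12\tfrac d{ds}\int\chi^4|F|^2=\langle M,\,-\chi^4Y+\nabla\chi^4\cdot F\rangle .$$
Integrate the term $\tau\Delta Y$ by parts. Then use Young's inequality and the interior elliptic estimate $\int_{B_{r+\ell}}|\nabla F|^2\le C\int_{B_{r+2\ell}}(Y^2+\ell^{-2}|F|^2)$. The result is
$$\tfrac d{ds}\int\chi^4|F|^2+\mathcal J_r\le C\ell^{-4}\int_{B_{r+2\ell}}\big(|F|^4+\tau|F|^2+\tau Y^2\big). \tag{11}$$

Let $\varphi_\varrho$ be a standard radial mollifier of radius $\varrho\le\ell$. By the mean value property, $\delta_0-\varphi_\varrho=-\Delta\Gamma_\varrho$ with $\Gamma_\varrho$ supported in $\{|x|\le\varrho\}$ and $\|\nabla\Gamma_\varrho\|_1=C\varrho$. Since $F$ is a gradient,
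$$F=\varphi_\varrho*F+\nabla\Gamma_\varrho*Y\quad\text{on }B_{r+2\ell}.$$
Also $2F(s)=F(s)+F(s-1)-\nabla\int_{s-1}^sM$, so on the same ball
$$|\varphi_\varrho*F(s)|\le C\varrho^{-d-3}\big(\tau^{1/2}+A_{r'}(s)^{3/4}\big).$$
Choose $\varrho=\theta\ell$ with $\theta$ a small constant. Then (11) and Young's inequality give, for some $N=N(d)$,
$$\tfrac d{ds}\int\chi^4|F|^2+\mathcal J_r(s)\le\tfrac12\int_{B_{r'}}Y^4+C\ell^{-N}\big(\tau^2+A_{r'}(s)^3\big). \tag{12}$$

*Smallness on each time window.* Integrate (12) over $(s-1,s)$. The boundary term is at most $2\Lambda^2\tau^{1/2}$ in absolute value. Taking suprema and using absorption, we get
$$A_r^*\le C(r'-r)^{-N}\big(\tau^{1/2}+(A_{r'}^*)^3\big). \tag{13}$$
Let $a_j$ be the value of $A_r^*$ at $r=R(1+2^{-j})/2$. Then $a_{j+1}\le C_12^{Nj}(\tau^{1/2}+a_j^3)$.

Choose $\varepsilon_0$ with $2C_1\varepsilon_0^2\le2^{-N/2}$, and put $\varepsilon_j=\varepsilon_02^{-Nj/2}$. If $a_j\le\varepsilon_j$ and $\tau^{1/2}\le\varepsilon_j^3$, then $a_{j+1}\le\varepsilon_{j+1}$. For $\tau=0$ this proves (i). For $\tau>0$, stop at the first $j$ with $\varepsilon_j^3<\tau^{1/2}$. This gives $A^*_{R/2}\le\tau^{1/6}$, and then (13) gives $A^*_{R/4}\le C\tau^{1/2}$.

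*Proof of (ii).* Put $E_r=\int_0^{s_*}\int_{B_r}Y^4$. For $r'\le R/4$ we now have $\int_0^{s_*}A_{r'}^3\,ds\le C\tau E_{r'}$. Integrate (12) over $(0,s_*)$ and use absorption:
$$\int_0^{s_*}\mathcal J_r\le C(r'-r)^{-N}(s_*\tau^2+\tau E_{r'}).$$
Since $E_{R/4}\le2s_*$, this gives $E_{R/8}\le Cs_*\tau$. A second application gives (ii). ∎

## 4. Pulses that leave no residue

**Proposition 8.** *Let $a,T>0$. There are $\tau_n\to0$ with $T/(2\tau_n)\in\mathbb N$, and solutions $y_n$ of (1) with $y_n(0)=0$ and $f=q_n'\zeta$, where $q_n=\langle y_n,1\rangle$ is Lipschitz, such that:*

*(P1) $y_n(T)\to0$ in $H$.*

*(P2) $\tau_n^{1/2}y_n(t)-U_a(t/\tau_n)\to0$ in $L^4((0,T/2)\times\mathbb T)$.*

*(P3) If $\zeta$ and all $U_{a'}$, $0\le a'\le a$, vanish on a given open set $\Omega$, then $y_n\to0$ in $L^3((0,T)\times\Omega')$ for every $\Omega'\Subset\Omega$.*

*Proof.* Fix $\alpha\in C_c^\infty(0,T)$ with $0\le\alpha\le a$. For small $\tau>0$, let $y=y^\tau$ vanish for $t\le0$ and solve
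$$\partial_tL^{-1}y+\mu(y)+\tau^{-1}q=\tau^{-3/2}\alpha(t)g(t/\tau),\qquad q=\langle y,1\rangle. \tag{14}$$
This is well posed by (3), with pivot space $(H,|\cdot|_L)$. Comparing $y$ with its time translates shows that it is locally Lipschitz in $H$. Applying $-\Delta$ and using (6), we see that $y$ solves (1) with $f=q'\zeta$.

In Steps 1–5, constants may depend on $\alpha$ and $T$ but not on $\tau$. Limits are taken along any sequence $\tau\to0$. Write $D_\tau\phi=(\phi(\cdot+\tau)-\phi)/\tau$.

**Step 1: the defect of antiperiodicity is bounded.** Put
$$w(t)=y(t)+y(t+\tau),\qquad m=\tau^{-1/2}\langle w,1\rangle,\qquad I=\int\big(y(t)^3+y(t+\tau)^3\big)w\ge0.$$
For small $\tau$, $w=0$ for $t\le0$. Add (14) at times $t$ and $t+\tau$, and test with $w$. Since $g(s+1)=-g(s)$,
$$\tfrac12\tfrac d{dt}|w|_L^2\le C|w|_L^2+\Xi,\qquad\Xi=-(D_\tau\alpha)\,g(t/\tau)\,m-m^2-I. \tag{15}$$
As $\Xi\le C-\frac12m^2-I$, Gronwall's lemma gives
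$$\sup_{t\le T+1}|w|_L^2+\int_0^{T+1}(m^2+I)\le C. \tag{16}$$

**Step 2: convergence on each half-period.** The function $Y(s)=\tau^{1/2}y(\tau s)$ solves
$$\partial_sL^{-1}Y+Y^3-\tau(\Delta Y+\gamma Y)+\textstyle\int Y=\alpha(\tau s)g(s). \tag{17}$$
Testing with $Y$ gives $\frac d{ds}|Y|_L^2+\|Y\|_4^4\le C$. Hence $|Y(s)|_L\le C$ and $\int_s^{s+1}\|Y\|_4^4\le C$.

For $j\tau\le t<(j+1)\tau$, define $\mathcal Y(t)=(-1)^jY(j+\cdot)\in L^4(\Sigma)$. We claim that
$$\sup_{0\le t\le T+1}\|\mathcal Y(t)-U_{\alpha(t)}\|_{L^4(\Sigma)}\to0. \tag{18}$$
Take $\tau_i\to0$ and $t_i\to t$, and let $Y_i$ be the corresponding $\mathcal Y(t_i)$. By (16), $|Y_i(0)+Y_i(1)|_L\le C\tau_i^{1/2}$. Along a subsequence, $Y_i\rightharpoonup U$ in $L^4$, $Y_i^3\rightharpoonup\Theta$ in $L^{4/3}$, and $Y_i(0)$ converges weakly in $H$. Then, with $Q=\int U$,
$$\partial_sL^{-1}U+\Theta+Q=\alpha(t)g,\qquad U(1)=-U(0).$$
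Test the equation for $Y_i$ with $Y_i$, and this one with $U$. By weak lower semicontinuity,
$$\limsup\int_\Sigma Y_i^4\le\alpha(t)(g,Q)-\|Q\|_2^2=\int_\Sigma\Theta U.$$
Hence $\limsup\int_\Sigma(Y_i^3-U^3)(Y_i-U)\le0$. By (2), $Y_i\to U$ in $L^4$. So $\Theta=U^3$ and $U=U_{\alpha(t)}$. With Lemma 6(i), this proves (18).

**Step 3: the defect tends to zero.** Put $\mathcal W=|\mathcal Y|\mathcal Y$ and $\mathcal Q=\int_{\mathbb T}\mathcal Y$. At $t=\tau(j+s)$, $0<s<1$, we have
$$g(t/\tau)=(-1)^jg(s),\qquad m(t)=-(-1)^j\,(D_\tau\mathcal Q)(j\tau)(s).$$
By (10), the integral of $I$ over $(j\tau,(j+1)\tau)$ is at least $\frac34\tau\|D_\tau\mathcal W(j\tau)\|_2^2$.

So (16) bounds $D_\tau\mathcal W$ and $D_\tau\mathcal Q$ in $L^2(0,T;L^2)$. By (18), they converge weakly to the functions $\dot W,\dot Q$ of Lemma 6(iii).

Fix $t\le T$ and let $t_\tau=\tau\lfloor t/\tau\rfloor$. Since $\Xi\le C$ and $\alpha$ is smooth,
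$$\int_0^t\Xi\le\int_0^{t_\tau}\Big[\alpha'\,(g,D_\tau\mathcal Q)-\|D_\tau\mathcal Q\|_2^2-\tfrac34\|D_\tau\mathcal W\|_2^2\Big]+C\tau.$$
Weak lower semicontinuity and the identity (8) now give
$$\limsup\int_0^t\Xi\le\int_0^t\Big[\alpha'\,(g,\dot Q)-\|\dot Q\|_2^2-\tfrac34\|\dot W\|_2^2\Big]=0.$$
By (15) and Fatou's lemma, the bounded function $\phi(t)=\limsup|w(t)|_L^2$ satisfies $\phi(t)\le C\int_0^t\phi$. Therefore
$$w(t)\to0\ \text{ in }H\quad\text{for every }t\le T. \tag{19}$$

**Step 4: $y(T)\to0$.** Choose $T_0<T$ with $\alpha=0$ on $[T_0,\infty)$. On that interval, (14) is the gradient flow for $|\cdot|_L$ of $\Phi(y)=\mathcal E(y)+q^2/(2\tau)\ge0$. Testing with $y$ gives
$$\tfrac d{dt}|y|_L^2+\Phi(y)\le C,\qquad\text{while}\qquad\Phi(y)\ge c|y|_L^4-C.$$
Thus $|y|_L\le C$ from time $(T_0+T)/2$ on, whatever $y(T_0)$ is. It follows that $\Phi(y)\le C$ at some time in $(T_0,T)$, and so $\int_T^\infty|y_t|_L^2\le C$. Hence $|y(T+\tau)-y(T)|_L\le C\tau^{1/2}$. By (19),
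$$2y(T)=w(T)-\big(y(T+\tau)-y(T)\big)\to0.$$

**Step 5: $y\to0$ in $\Omega$.** Let $B_R\subset\Omega$, $R\le1$, and put $F=\nabla L^{-1}Y$. By (6) and (16)–(18), the hypotheses of Lemma 7(ii) hold for small $\tau$, with $s_*=T/\tau$. In the original variables, its conclusion reads
$$\int_0^T\!\!\int_{B_{R/16}}(y^4+|\nabla y|^2)\le C.$$
On this ball $y_t=\Delta\mu(y)$. By the Aubin–Lions lemma, the $y^\tau$ are precompact in $L^2((0,T)\times B_{R/16})$. If $y_\infty$ is a limit point, then $w\to2y_\infty$ in distributions, so $y_\infty=0$ by (16) and (19). The $L^4$ bound upgrades the convergence to $L^3$.

**Step 6: a diagonal sequence.** Take $\alpha_n$ as above with $\alpha_n=a$ on $[1/n,T/2]$. For each $n$, choose $\tau_n<1/n$ with $T/(2\tau_n)\in\mathbb N$, so small that the errors in (18), Step 4 and Step 5 are below $1/n$. In Step 5 use the $n$-th set of a compact exhaustion of $\Omega$. The interval $(0,1/n)$ is negligible in (P2), because $\sup_{a'\le a}\|U_{a'}\|_{L^4(\Sigma)}<\infty$. ∎

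A pulse erases perturbations on its active set.

**Lemma 9.** *Let $u_n$ solve (1) with the same force as $y_n$. Put $v_n=u_n-y_n$ and $b_n=b(u_n,y_n)$. If $\|v_n\|_{X_T}+\int_0^T\!\int b_nv_n^2\le C$, then $v_n\to0$ in $L^3((0,T/2)\times K_a)$.*

*Proof.* All time integrals are over $(0,T/2)$. By (P2), $\iint b_n\le C/\tau_n$, so $\iint|b_nv_n|\le C\tau_n^{-1/2}$. Since
$$\partial_tv_n=\Delta(-\Delta v_n-\gamma v_n+b_nv_n),$$
we get $\|\partial_tv_n\|_{L^1H^{-d-3}}\le C\tau_n^{-1/2}$.

Let $P_n$ denote time averaging over the intervals $(j\tau_n,(j+1)\tau_n)$. Then $v_n-P_nv_n$ is $O(\tau_n^{1/2})$ in $L^1H^{-d-3}$ and bounded in $L^2H^1$. So it tends to $0$ in $L^1L^2$.

Put $\vartheta_n=\min(1,|U_a(t/\tau_n,x)|)$. Then $\vartheta=P_n\vartheta_n$ depends only on $x$, and is positive on $K_a$. By (2) and (P2),
$$\iint\vartheta_n|v_n|\le\tau_n^{1/2}\iint|y_nv_n|+o(1)\to0.$$
Since $\iint\vartheta|P_nv_n|=\iint\vartheta_n|P_nv_n|$, it follows that $\iint\vartheta|v_n|\to0$. So $v_n\to0$ in measure on $(0,T/2)\times K_a$. The $L^4$ bound finishes the proof. ∎

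## 5. Proofs of Theorem 2 and Corollary 3

Normalize $\langle\zeta,1\rangle=1$, and split $(0,T)$ into four intervals of length $T_1=T/4$. On the first, a constant control brings the mean to zero. On the second, take $p=0$. There $\frac d{dt}\|u\|_{-1}^2+c\|u\|_{-1}^4\le C$, so the state enters a bounded set $\mathcal B$ of mean-zero data that does not depend on $u_0$.

On the third interval, shifted to $(0,T_1)$, use the controls $q_n'$ of Proposition 8 with amplitude $a$. Take any sequence of data $u_n(0)\in\mathcal B$. Then $v_n=u_n-y_n$ has mean zero. By (2) and (3), the hypothesis of Lemma 9 holds with a constant independent of $a$. Using (5), Lemma 9, the $L^4$ bound and Lemma 6(ii), we find
$$\limsup\|v_n(T_1)\|_{-1}^2\le C\limsup\int_0^{T_1/2}\|v_n\|_2^2\le C|\mathbb T\setminus K_a|^{1/2}\le Ca^{-1/2}.$$
The sequence of data was arbitrary. So, by (P1), taking $a$ and then $n$ large sends all of $\mathcal B$ into any prescribed neighbourhood of $0$ in $H$. On the fourth interval, take $p=0$ and apply Lemma 5. This proves Theorem 2. ∎

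For the corollary we use the local results [HMT, Propositions 5.1 and 5.11]. Under the hypotheses of (a) and (b) respectively, they state that, for each time horizon, data small enough in $H^1$ can be steered exactly to $0$ by a control of the stated class supported in $\omega$.

Apply Theorem 2 on $(0,T/2)$ and these results on $(T/2,T)$. In (a), take $\zeta=\mathbf 1_\omega$. In (b), take a Frostman measure $\zeta\ne0$ on $\omega$, with $\zeta(B(x,r))\le r^{d-s}$. It has finite energy because $d-s>d-2$, so it lies in $H^{-1}$. ∎

## 6. Erasing exactly one ball

In this section all balls have the same centre, taken as the origin, and $|x|$ is the distance to it in $\mathbb T$. Fix $r\in(0,\pi)$. Let $\zeta_0$ be smooth, radial, positive on $B_r$ and zero elsewhere, with integral $1$. We use Sections 3 and 4 with $\zeta=\zeta_0$.

**Lemma 10.** *For every $\rho\in(r,\pi)$ there is $a>0$ such that $K_a=B_\rho$ up to a null set, and $U_{a'}=0$ outside $\overline{B_\rho}$ for all $a'\le a$.*

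*Proof.* Let $\sigma(a)$ be the least $\sigma\ge r$ such that $U_a=0$ a.e. on $\{|x|>\sigma\}$. This function is lower semicontinuous by Lemma 6(i).

It is also upper semicontinuous. Indeed, cover $\{|x|\ge\sigma(a)+\delta\}$ by finitely many small balls whose doubles lie in $\{|x|>\sigma(a)\}$. For $a'$ close to $a$, Lemma 7(i) applies to $F=\nabla L^{-1}U_{a'}$ on each double. So $\sigma(a')\le\sigma(a)+\delta$.

We have $\sigma(0)=r$, and $\sigma(a)>\rho$ for large $a$ by Lemma 6(ii). Let $a$ be the first amplitude with $\sigma(a)=\rho$. It remains to show that $B_\rho\setminus K_a$ is null.

Write $U=U_a$, $\beta(s)=\frac12\int_{s-1}^s(ag-Q)$ and $Z=L^{-1}U-\beta$. Then $Z$ is antiperiodic, and
$$Z_s=-U^3,\qquad U=-\Delta Z+Q\zeta_0,\qquad\langle\zeta_0,Z+\beta\rangle=Q. \tag{20}$$
In particular $Z(s)=-\frac12\int_{s-1}^sU^3$ vanishes a.e. off $K_a$, and $Z(s)\in H^2$ for a.e. $s$. Both $U$ and $Z$ are supported in the Euclidean ball $\overline{B_\rho}$. Composing them with an orthogonal map preserves (20), hence (7). By uniqueness, $U$ and $Z$ are radial.

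Since $\Delta Z(s)=0$ a.e. on $\{Z(s)=0\}$, we have $Q\zeta_0=0$ a.e. off $K_a$. Also $Q\not\equiv0$: otherwise (9) with $a'=0$ would give $U=0$, contradicting (7). Hence $B_r\setminus K_a$ is null.

Suppose that $(B_\rho\setminus B_r)\setminus K_a$ has positive measure. By radial symmetry and Fubini's theorem, there is $\rho'\in(r,\rho)$ such that $Z(s)=0$ on $\partial B_{\rho'}$ for a.e. $s$. Mollifying in $s$, integrating by parts and using antiperiodicity, we get
$$\int_0^1\!\!\int_{|x|>\rho'}U^4=\int_0^1\!\!\int_{|x|>\rho'}Z_s\,\Delta Z=0.$$
This contradicts $\sigma(a)=\rho$. ∎

Functions in $H_0^1(B_\rho)$ are extended by zero, and their Laplacian is taken on $\mathbb T$.

**Proposition 11.** *Let $\rho\in(r,\pi)$, $\Omega=\mathbb T\setminus\overline{B_\rho}$, $v^*\in C_c^\infty(\Omega)$ and $\psi\in H_0^1(B_\rho)$. Let $a$ be given by Lemma 10, let $T>0$, and let $y_n,q_n$ be given by Proposition 8. Let $u_n$ solve (1) with force $q_n'\zeta_0$ and $u_n(0)=v^*+\Delta\psi$. Then*
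$$\liminf\|u_n(T)-v^*\|_{-1}^2\le C_*T,$$
*where $C_*$ depends only on $v^*,\gamma,d$.*

*Proof.* Put $v_n=u_n-y_n$, $e_n=v_n-v^*$, $b_n=b(u_n,y_n)$ and $\nu_n=\mu(u_n)-\mu(y_n)$. Then $e_n$ has mean zero and $\frac12\frac d{dt}\|e_n\|_{-1}^2=-\langle\nu_n,e_n\rangle$. Young's inequality and $\frac14v_n^2\le b_n\le5(y_n^2+v_n^2)$ give
$$\langle\nu_n,e_n\rangle\ge\tfrac12\|\nabla v_n\|_2^2+\tfrac14\int b_nv_n^2-C_*\Big(1+\int(y_nv^*)^2\Big). \tag{21}$$
Here and below $C_*$ may change from line to line. By (P3), $\iint(y_nv^*)^2\to0$. So Lemma 9 applies, and
$$\|e_n(T)\|_{-1}^2\le\|e_n(t)\|_{-1}^2+C_*T+o(1)\qquad(0\le t\le T). \tag{22}$$

By Lemma 9, $v_n\to0$ in $L^3((0,T/2)\times B_\rho)$. On balls compactly contained in $\Omega$, (P3) bounds $\partial_tv_n$ in $L^1H^{-d-3}$. So $v_n$ is precompact there in $L^2$, by the Aubin–Lions–Simon lemma [S, Corollary 4]. With the $L^4$ bound, a subsequence converges in $L^3((0,T/2)\times\mathbb T)$ to some $v\in X_{T/2}$. The function $e=v-v^*$ takes values in
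$$V_\Omega=\{\phi\in V:\ \phi=0\text{ on }B_\rho,\ \bar\phi=0\}.$$

Let $\phi\in C_c^\infty(\Omega)$ have mean zero. Then $(e_n(0),\phi)_{-1}=-\int\psi\phi=0$, so $(e_n(t),\phi)_{-1}=-\int_0^t\langle\nu_n,\phi\rangle$. By (P3) we can pass to the limit:
$$(e(t),\phi)_{-1}=-\int_0^t\langle\mu(v),\phi\rangle\quad\text{for a.e. }t<T/2.$$
Such $\phi$ are dense in $V_\Omega$. We may therefore test with time mollifications of $e$, extended by zero for $t<0$. For a.e. $t<T/2$ this gives
$$\tfrac12\|e(t)\|_{-1}^2=-\int_0^t\langle\mu(v),v-v^*\rangle\le C_*t,$$
where the inequality is (21) with $y_n$ replaced by $0$. Along a further subsequence, $e_n(t)\to e(t)$ in $H$ at some such $t$. Now (22) and (P1) give the claim. ∎

## 7. Proof of Theorem 1

### Directions available in small time

Fix a smooth $\zeta$ with nonzero mean. For $T\ge0$, write $u\xrightarrow{T}v$ if, for every $\varepsilon>0$, some force $p(t)\zeta$ with $p\in L^\infty$ steers $u$ to within $\varepsilon$ of $v$ in $H$ in a time less than $T+\varepsilon$. Write $u\leadsto v$ when $T=0$. By Lemma 4 these relations compose, and the times add. Define the linear space
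$$\mathcal F=\{\phi\in H:\ u\leadsto u+\lambda\phi\ \text{ for all }u\in H,\ \lambda\in\mathbb R\}.$$

Part (ii) of the next lemma is an $H^{-1}$ version of [HMT, Proposition 3.2].

**Lemma 12.** *(i) $\zeta\in\mathcal F$, and the relation $u\xrightarrow{T}v$ is closed in $(u,v,T)$. In particular, $\mathcal F$ is closed.*

*(ii) If $\phi_1,\phi_2,\phi_3\in\mathcal F$ are smooth, then $\Delta(\phi_1\phi_2\phi_3)\in\mathcal F$.*

*(iii) Let $\mathcal P\subset C^\infty$ be a linear space with $\Delta\mathcal P\subset\mathcal F$, and let $\overline{\mathcal P}$ be its closure in $H$. If $u$ solves (4) with $G=0$ and $h\in L^2(0,T;\overline{\mathcal P})$, then $u(0)\xrightarrow{T}u(T)$. Moreover, $\Delta\phi\in\mathcal F$ for every smooth $\phi\in\overline{\mathcal P}$.*

*Proof.* (i) The constant in (5) does not depend on the control. So the relation is closed along sequences whose initial states all have the same mean.

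For smooth $u_0$ and $\phi$, compare the solution of (1) with force $\phi/\delta$ to $u_0+t\phi/\delta$. By (5),
$$u(\delta)\to u_0+\phi\quad\text{as }\delta\to0. \tag{23}$$
Every element of $H$ is a limit of smooth functions with the same mean. So $\zeta\in\mathcal F$.

For a general sequence $u_n\to u$, first use $u\leadsto u+c_n\zeta$, with $c_n\to0$ chosen to match the mean of $u_n$. Then apply (5). This proves closedness.

(ii) Let $u_0$ and $\phi\in\mathcal F$ be smooth. On $[0,\lambda^{-3}]$, the function $u_0+\lambda\phi+t\lambda^3\Delta(\phi^3)$ solves (1) with a mean-zero force of size $O(\lambda^2)$ as $\lambda\to\infty$. By (5),
$$S_{\lambda^{-3}}(u_0+\lambda\phi)-\lambda\phi\to u_0+\Delta(\phi^3).$$
So $u_0\leadsto u_0+\Delta(\phi^3)$, and by (i) this holds for all $u_0\in H$. Replacing $\phi$ by its real multiples gives $\Delta(\phi^3)\in\mathcal F$. Polarization gives (ii).

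(iii) By Lemma 4 and (i), we may assume that $h$ is a step function with values in $\mathcal P$. Then $u$ also solves (4) with data $(u(0),G,0)$, where $G=\int_0^t\Delta h$. Replace $G$ by $G_n(t)=G(\lfloor nt/T\rfloor T/n)$. The corresponding solution alternates free evolution with jumps belonging to $\mathcal F$. By Lemma 4, its final value, including the jump at $T$, tends to $u(T)$. This proves the first claim. The second follows by taking $h=\lambda\phi/\delta$ on $(0,\delta)$ and using (23) and (i). ∎

Call an open set $O$ *good* if $\Delta C_c^\infty(O)\subset\mathcal F$.

### A generic profile has a good ball

**Lemma 13.** *Every $\zeta$ in a residual subset of $\mathcal D_K$ has nonzero mean and admits a good open ball.*

*Proof.* Define
$$f_0(\zeta)=\zeta,\qquad f_{j+1}(\zeta)=\Delta\big(\zeta^2f_j(\zeta)\big),\qquad\mathcal P(\zeta)=\operatorname{span}\{\zeta f_j(\zeta)^2:j\ge0\}.$$
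If $\bar\zeta\ne0$, Lemma 12(ii) gives $\Delta\mathcal P(\zeta)\subset\mathcal F$.

Fix an open ball $B$ with $\overline B\subset\operatorname{int}K$, a function $\phi\in C_c^\infty(B)$, and $\varepsilon>0$. The sets
$$\mathcal O_B=\{\zeta:\zeta\text{ has no zero on }\overline B\},\qquad\mathcal U_{\phi,\varepsilon}=\{\zeta:\operatorname{dist}_H(\phi^2,\mathcal P(\zeta))<\varepsilon\}$$
are open in $\mathcal D_K$. We show that $\mathcal O_B$ lies in the closure of $\mathcal U_{\phi,\varepsilon}$.

Given $\zeta\in\mathcal O_B$ and $n\ge2$, put
$$\psi=\phi\,|\zeta|^{-2n-1/2},\qquad\zeta_\lambda=\zeta+\lambda^{-n}\psi\cos\lambda x_1\qquad(\lambda\in\mathbb N).$$
Then $\zeta_\lambda\to\zeta$ in $C^{n-1}$ as $\lambda\to\infty$. Leibniz's rule and induction on $j\ge1$ give
$$f_j(\zeta_\lambda)=f_j(\zeta)+\lambda^{2j-n}\big(3(-1)^j\zeta^{2j}\psi\cos\lambda x_1+R_{j,\lambda}\big),\qquad\|\nabla^iR_{j,\lambda}\|_\infty\le C_{i,j}\lambda^{i-1}.$$
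Take $j=n$. Since $\cos^2\lambda x_1\rightharpoonup\frac12$ and $L^2$ embeds compactly in $H$,
$$\lambda^{-2n}\zeta_\lambda f_n(\zeta_\lambda)^2\to\tfrac92\zeta^{4n+1}\psi^2=\pm\tfrac92\phi^2\quad\text{in }H.$$
So $\zeta_\lambda\in\mathcal U_{\phi,\varepsilon}$ for large $\lambda$. As $n$ is arbitrary, $\mathcal O_B\setminus\mathcal U_{\phi,\varepsilon}$ is nowhere dense.

Let $B$ range over a countable base of $\operatorname{int}K$, $\phi$ over a countable uniformly dense subset of $C_c^\infty(B)$, and $\varepsilon$ over the positive rationals. Remove these countably many nowhere dense sets and the hyperplane $\{\bar\zeta=0\}$.

Each remaining $\zeta$ lies in some $\mathcal O_B$. Then $\overline{\mathcal P(\zeta)}$ contains all squares of functions in $C_c^\infty(B)$, hence all products, hence $C_c^\infty(B)$. By Lemma 12(iii), $B$ is good. ∎

### Good sets spread

**Lemma 14.** *If $x_0$ lies in a good open set $O$, then $B(x_0,R)$ is good for every $R<\pi$.*

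*Proof.* Centre all balls at $x_0$. Choose $r<R$ with $\overline{B_r}\subset O$, and let $\zeta_0$ be as in Section 6. Put $\mathcal A_\rho=B_\rho\setminus\overline{B_r}$.

**Step 1.** We show that, for $r<\rho\le R$,
$$v+\Delta\psi\leadsto v\qquad\text{whenever }\psi\in H_0^1(B_\rho)\text{ and }v\in H\text{ vanishes on }\mathcal A_\rho. \tag{24}$$

First let $v=v^*+\xi$, with $v^*\in C_c^\infty(\mathbb T\setminus\overline{B_\rho})$ and $\xi\in C_c^\infty(B_r)$. Take $u_n,q_n$ from Proposition 11, and set $\hat u_n=u_n+\xi-q_n\zeta_0$. Then $\hat u_n(0)=v+\Delta\psi$ and
$$\partial_t\hat u_n=\Delta(\mu(\hat u_n)+h_n),\qquad h_n=\mu(u_n)-\mu(\hat u_n).$$
The function $h_n$ is supported in $\overline{B_r}$. It is a quadratic polynomial in $u_n\in L^4$ with bounded coefficients, so it lies in $L^2((0,T)\times\mathbb T)$. Lemma 12(iii), with $\mathcal P=C_c^\infty(O)$, gives $v+\Delta\psi\xrightarrow{T}\hat u_n(T)$.

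By (P1), $q_n(T)\to0$. So Proposition 11 gives $\liminf\|\hat u_n(T)-v\|_{-1}^2\le C_*T$. Letting $T\to0$ proves (24) for these $v$.

These $v$ form the space $C_c^\infty(\mathbb T\setminus\overline{\mathcal A_\rho})$, which is dense in $\{v\in H:v|_{\mathcal A_\rho}=0\}$. Indeed, an $H^1$ function that annihilates the first space lies in $H_0^1(\mathcal A_\rho)$, and so annihilates the second. Lemma 12(i) gives (24) in general.

**Step 2.** A *layer of radius* $\rho\in(r,R)$ is the surface measure on $\partial B_\rho$ multiplied by a finite sum of spherical harmonics. For $d=1$, it is any measure on the two points of $\partial B_\rho$. We claim that for each layer $m$ there is $\psi\in H_0^1(B_\rho)$ such that $m+\Delta\psi$ is supported in $B_r$.

It suffices to treat one spherical harmonic $\mathsf h$. Solve the radial ODE that makes $\varphi(|x|)\mathsf h(x/|x|)$ harmonic for $x\ne0$, with $\varphi(\rho)=0$ and $\varphi'(\rho)=1$. Cut this function off near the origin, inside $B_r$, and extend it by zero outside $B_\rho$. The jump of its normal derivative contributes exactly $-m$ to its Laplacian. This proves the claim.

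Now consider states of the form
$$v=v'+m_1+\dots+m_J,$$
where $v'\in H$ vanishes on $\mathcal A_R$, and $m_j$ is a layer of radius $\rho_j$, with $R=\rho_0>\rho_1>\dots>\rho_J>r$. They form a dense linear subspace of $H$. Indeed, an $H^1$ function that annihilates them vanishes outside $\mathcal A_R$ and has zero trace on every sphere $\partial B_\rho$, $r<\rho<R$.

Let $\psi_j$ correspond to $m_j$, and put $v_j=v+\sum_{i>j}\Delta\psi_i$ for $0\le j\le J$. Then $v_j$ vanishes on $\mathcal A_{\rho_j}$, and $v_{j-1}=v_j+\Delta\psi_j$. For any $\phi\in C_c^\infty(B_R)$, repeated use of (24) gives
$$v+\Delta\phi=v_0+\Delta\Big(\phi-\sum_i\psi_i\Big)\leadsto v_0\leadsto v_1\leadsto\dots\leadsto v_J=v.$$
By density and Lemma 12(i), $v+\Delta\phi\leadsto v$ for all $v\in H$ and all $\phi\in C_c^\infty(B_R)$. So $B_R$ is good. ∎

### Conclusion

Let $\zeta$ be as in Lemma 13. By Lemma 14 and connectedness, good balls cover $\mathbb T$. A partition of unity gives $\Delta C^\infty(\mathbb T)\subset\mathcal F$. Since $\mathcal F$ is closed and contains $\zeta$, whose mean is nonzero, $\mathcal F=H$. Thus $u\leadsto v$ for all $u,v\in H$.

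It remains to fix the time and upgrade the norm. We may assume that $u_1$ is smooth. By local existence of smooth solutions and uniqueness, there is $\delta\in(0,T)$ with $\|S_\delta u_1-u_1\|_{H^k}<\varepsilon$.

Take $p=0$ on $(0,T-\delta)$. Since $S_{T-\delta}u_0\leadsto u_1$, there are controls of durations $t_n\to0$ that lead from this state to states $z_n\to u_1$ in $H$. Afterwards take $p=0$ again. By Lemmas 4 and 5, the final states satisfy
$$S_{\delta/2}\big(S_{\delta/2-t_n}z_n\big)\to S_\delta u_1\quad\text{in }H^k.$$
So $\|u(T)-u_1\|_{H^k}<\varepsilon$ for large $n$. By the same lemmas, this strict inequality persists when $p$ is replaced by a sufficiently close $L^2$ approximation in $C_c^\infty(0,T-\delta/2)$. Smoothness for $d\le7$ is part of Lemma 5. This proves Theorem 1. ∎
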